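# A closed form and a sharp half-quantum bound for the anomalous Hall effect in a 2D massive Dirac metal with spin-charge correlated disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the weak-disorder anomalous Hall conductivity $\sigma_H$ of a 2D massive Dirac metal in closed form for general short-range Gaussian disorder, whose charge, mass and gauge components have arbitrary variances and cross-correlations. The result includes the crossed diagrams and extends to tilted and anisotropic cones. It obeys $|\sigma_H|\le e^2/2h$, with equality only when the disorder couples to a single spin state. A previously reported enhancement to $0.7\,e^2/h$ matches the non-crossed contribution alone. We also show that the sign of $\sigma_H$ can be reversed with no correlation between charge and mass disorder.

---

The anomalous Hall effect (AHE) of a metal does not reduce to a band property, however clean the sample. Side jump and skew scattering on impurity pairs are independent of the disorder strength, so they survive alongside the Berry-curvature term [1,2]. They do depend on the spin structure of the disorder. This matters on magnetically doped surfaces of topological insulators, where a single dopant supplies both an electric potential and an exchange field.

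Such a surface is modeled by $H_0=k_x\sigma_x+k_y\sigma_y+m\sigma_z$, with $\hbar=v_F=1$. Its Hall conductivity is $-\mathrm{sgn}(m)\,e^2/2h$ when the Fermi energy $\epsilon$ lies in the gap. For the metal with scalar disorder, the non-crossed diagrams were summed in Ref. [2]. Ado *et al.* showed that the crossed $X$ and $\Psi$ diagrams enter at the same order [3,4], as a kinetic-equation calculation has since confirmed [5]. Spin-dependent scatterers have been studied one symmetry class at a time [6,7] and semiclassically [8].

The closest earlier work is that of Keser, Raimondi and Culcer (KRC) [9], who allowed the disorder components to be correlated. They found a closed form for the three-parameter family of charge-mass disorder. With a correlated gauge field present, they solved special limits and otherwise evaluated the diagrams numerically. They concluded that correlations can raise the AHE to about $0.7\,e^2/h$, and that only charge-mass correlations can reverse its sign at fixed $m$.

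In this Letter we solve the full ten-parameter problem. The solution contains the known closed forms (Table I) and revises both of these conclusions. Complete derivations are given in the Supplemental Material.

| Disorder $\hat V\propto$ | $\sigma_H$ in units of $e^2/h$ | Earlier work |
|---|---|---|
| $1$ | $-8\epsilon m^3/(\epsilon^2+3m^2)^2$ | agrees with [3] |
| $\sigma_z$ | $-8\epsilon^3m/(3\epsilon^2+m^2)^2$ | agrees with [9] |
| any charge-mass mixture | $-8zc_0/(a+3z)^2$ | agrees with [9] |
| any pure gauge field | $0$ | agrees with [9] |
| $1+\hat{\mathbf s}\cdot\boldsymbol\sigma$, $\lVert\hat{\mathbf s}\rVert=1$ | $-\frac12\,\mathrm{sgn}(m+\epsilon\hat s_z)$ | [9] for $\hat{\mathbf s}=\pm\hat{\mathbf z},\pm\hat{\mathbf x}$ |
| $\sqrt3+\sigma_x$, at $m/\epsilon=0.4$ | $-0.398$ | magnitude $\approx0.7$ in [9] |

**Table I.** Limits of Eq. (5), with $a,z,c_0$ defined in Eq. (2).

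We take $\epsilon>|m|$, $k_F=\sqrt{\epsilon^2-m^2}$, and zero-mean Gaussian disorder

$$\hat V=V_0+V_x\sigma_x+V_y\sigma_y+V_z\sigma_z,\qquad \langle V_\mu(\mathbf x)V_\nu(\mathbf x')\rangle=\langle V_\mu V_\nu\rangle\,\delta(\mathbf x-\mathbf x').$$

The covariance matrix $\langle V_\mu V_\nu\rangle$ is any positive semidefinite $4\times4$ matrix. We send its overall scale to zero at fixed ratios of its entries. The mass can be absorbed into the disorder by passing to the fields

$$U_0=\frac{\epsilon V_0+mV_z}{k_F},\qquad U_z=\frac{mV_0+\epsilon V_z}{k_F},\qquad U_{x,y}=V_{x,y}.\tag{1}$$

With $i,j\in\{x,y\}$, their ten covariances are

$$a=\langle U_0^2\rangle,\quad z=\langle U_z^2\rangle,\quad A_{ij}=\langle U_iU_j\rangle,\quad b_i=\langle U_0U_i\rangle,\quad c_i=\langle U_zU_i\rangle,\quad c_0=\langle U_0U_z\rangle.\tag{2}$$

We also need the combinations

$$w=z+\mathrm{tr}A,\qquad T=a+w,\qquad R=\sqrt{T^2-4b^2},\qquad \Delta=\left(\tfrac R2+w\right)\left(\tfrac R2+z\right)+\det A.\tag{3}$$

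We assume $R>0$. This excludes only $\hat V\propto1+\hat{\mathbf s}\cdot\boldsymbol\sigma$ with $\hat s_z=-m/\epsilon$, for which one state on the Fermi circle does not scatter.

The Drude resistivity tensor, of order $1/\tau$, and the Hall conductivity $\sigma_H=(\sigma_{xy}-\sigma_{yx})/2$, of order $\tau^0$, are then

$$\rho_{ij}=\frac h{e^2}\left[\left(\tfrac R2+w\right)\delta_{ij}-A_{ij}\right],\tag{4}$$

$$\boxed{\ \sigma_H=-\frac{e^2}{h}\,\frac N\Delta,\qquad N=\left(1+\frac RT\right)w\,c_0-\frac12\,\mathbf b\cdot\mathbf c\ }\tag{5}$$

Equation (5) is the sum of a non-crossed and a crossed part,

$$\sigma_H^{\rm nc}=-\frac{e^2}h\,\frac{(T+R)c_0-\mathbf b\cdot\mathbf c}{2\Delta},\qquad \sigma_H^{X+\Psi}=\frac{e^2}h\,\frac{(T+R)(a-w)\,c_0}{2T\Delta}.\tag{6}$$

The crossed part is proportional to $a-w=\langle\det\hat V\rangle$. It vanishes whenever the charge variance equals the total spin variance. Independent disorder on the two spinor components is one such case, in line with a recent result for on-site disorder in tight-binding models [10].

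Our second main result is that every covariance matrix and every $m/\epsilon$ satisfy

$$\boxed{\ |\sigma_H|\le\frac{e^2}{2h}\ }\tag{7}$$

Equality holds if and only if $\hat V=W(\mathbf x)(1+\hat{\mathbf s}\cdot\boldsymbol\sigma)$, with a single random field $W$ and a fixed unit vector $\hat{\mathbf s}$. In that case

$$\sigma_H=-\frac{e^2}{2h}\,\mathrm{sgn}(m+\epsilon\hat s_z).\tag{8}$$

The half-quantized values found by KRC are therefore global extrema. They belong to a whole sphere of such extrema, on which the sign changes at the latitude $\hat s_z=-m/\epsilon$.

The bound holds only for the complete sum of diagrams. KRC's example of enhancement is $\hat V\propto\sqrt3+\sigma_x$ at $m/\epsilon=0.4$. Up to a common factor it has $a=3$, $z=0.48$, $w=1.32$, $b^2=2.52$, $c_0=1.2$ and $\mathbf b\cdot\mathbf c=1.008$. Equation (6) gives

$$\sigma_H^{\rm nc}=-0.710\,\frac{e^2}h,\qquad\sigma_H^{X+\Psi}=+0.312\,\frac{e^2}h,\qquad\sigma_H=-0.398\,\frac{e^2}h.$$

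The reported value thus agrees with the non-crossed part alone. KRC evaluated the crossed diagrams numerically, and we have not repeated that computation. Section III D evaluates them analytically.

The term $\mathbf b\cdot\mathbf c$ in Eq. (5) provides a second route to sign reversal. Suppose that $m>0$ and that charge and mass disorder are uncorrelated, $\langle V_0V_z\rangle=0$. Then $\sigma_H$ takes the reversed, positive sign at some Fermi energy if and only if

$$\langle V_0V_x\rangle\langle V_zV_x\rangle+\langle V_0V_y\rangle\langle V_zV_y\rangle>0.\tag{9}$$

For example, two independent fields of equal variance coupled to $1+\sigma_x$ and $\sigma_z+\sigma_x$ give $\sigma_H\to+\frac{2\sqrt3-3}{12}\,e^2/h$ as $m/\epsilon\to0^+$.

Equation (5) also solves KRC's model of a doped surface,

$$\hat V=V_{\rm n}+V_{\rm m}(S_0+\cos\alpha\,\sigma_z+\sin\alpha\,\sigma_x),$$

for any tilt $\alpha$ of the dopant spins. Here $V_{\rm n}$ and $V_{\rm m}$ are independent non-magnetic and magnetic fields. When the dopants dominate and $m,\cos\alpha>0$, the sign is reversed exactly in the window

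$$-\frac\epsilon m\cos\alpha<S_0<-\frac m\epsilon\cos\alpha.\tag{10}$$

The dopant potential must therefore be attractive, but not too strongly so.

Any anisotropic or tilted cone with a closed Fermi contour maps onto the same problem, so Eqs. (5) and (7) cover it too. Adding a tilt $\eta k_x$ to $H_0$ turns scalar disorder into correlated charge-gauge disorder. For fixed $0<|\eta|<1$ and $m/\epsilon\to0$ we find

$$\sigma_H\simeq-\frac{e^2}h\,\frac{2m}{\epsilon}\,\frac{\eta^2(3-\eta^2)}{(1+\eta^2)^2\sqrt{1-\eta^2}}.\tag{11}$$

Any nonzero tilt thus replaces the $\epsilon^{-3}$ decay of Ref. [3] by $\epsilon^{-1}$.

These results are leading-order statements in diagrammatic perturbation theory, and they require Gaussian, short-range disorder. A third cumulant adds conventional skew scattering, which grows with $\tau$. Smooth scalar disorder gives $-(e^2/2h)(3m/\epsilon-2m^3/\epsilon^3)$ [4], which exceeds the half quantum.

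In summary, the AHE of a Dirac metal with arbitrary spin-charge correlated white noise is an elementary function of the disorder covariances. Correlations can move it anywhere between $-e^2/2h$ and $+e^2/2h$, but no further. A larger value from a single weakly disordered cone signals finite-range or non-Gaussian scattering, or physics outside the linear Dirac model.

---

# Supplemental Material

## I. Kubo formula and the diagrams of order $\tau^0$

Conductivities are measured in units of $e^2/h$ from here on. With the sign convention of Refs. [3,9],

$$\sigma_{ij}=\mathrm{Tr}\langle\sigma_iG^R\sigma_jG^A\rangle,\tag{S1}$$

where the trace is per unit area. The $RR$ and $AA$ terms are symmetric in $i,j$. The Středa term vanishes at order $\tau^0$ for $\epsilon>|m|$ [3,4].

We use the enumeration of diagrams established in Refs. [3,4]. The Drude tensor is the ladder. At order $\tau^0$, the Hall conductivity consists of the first subleading part of the ladder, the $X$ diagram and the two $\Psi$ diagrams, with ladder-dressed vertices. This counting rests on momentum conservation and the pole of $G$, not on the matrix structure of the disorder.

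One general property will be useful. Write each propagator as a Hermitian numerator times a scalar factor. A diagram is then the integral of a spinor trace $\mathcal T$ times a product $\mathcal D$ of scalar factors. Reading the trace backwards gives a diagram of $\sigma_{ji}$ with the same $\mathcal D$ and with $\mathcal T\to\mathcal T^*$. Since $\sigma_{ij}$ is real, such diagrams contribute to $\sigma_H$ as

$$-\int\mathrm{Im}\,\mathcal T\ \mathrm{Im}\,\mathcal D.\tag{S2}$$

This also shows why weak-localization diagrams do not enter $\sigma_H$ at order $\tau^0$, even for anisotropic scattering. In those diagrams all momenta lie near the Fermi circle, and at leading order $\mathcal T$ depends only on their directions. Reverse all radial offsets and the small loop momentum. Each linearized scalar factor becomes minus its complex conjugate. The number of factors is even, so $\mathrm{Im}\,\mathcal D$ changes sign and (S2) vanishes.

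## II. Absorbing the mass and the tilt

Let $B=e^{\theta\sigma_z/2}$ with $\tanh\theta=m/\epsilon$. Then $B\sigma_{x,y}B=\sigma_{x,y}$, and

$$B(\epsilon-H_0-\hat V)B=k_F-\boldsymbol\sigma\cdot\mathbf k-\hat U,\qquad\hat U=U_\mu\sigma_\mu,\tag{S3}$$

with $U_\mu$ given by Eq. (1). Since $B^2>0$, the retarded and advanced prescriptions are preserved. The factors of $B$ cancel in (S1) for each disorder realization. KRC used a transformation of this type to remove charge-mass correlations [9]. We use it to remove the mass instead.

Rescaling lengths sets $k_F=1$ without changing the covariances. The valence band follows from $\sigma_H(-|\epsilon|,m)=-\sigma_H(|\epsilon|,-m)$ [9].

Now let $H_0=\hat v_xk_x+\hat v_yk_y+\hat h$ with Hermitian $2\times2$ coefficients, and suppose $\det(\hat{\mathbf v}\cdot\mathbf k)<0$ for $\mathbf k\ne0$. The maps $X\mapsto B^\dagger XB$ with $\det B=1$ are the proper orthochronous Lorentz transformations of the quadratic form $\det X$. Such boosts are familiar from the Landau-level problem of tilted cones [11].

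The plane spanned by $\hat v_x,\hat v_y$ is spacelike. For $\epsilon$ in the upper band, the component of $\epsilon-\hat h$ orthogonal to this plane is future timelike. We can therefore choose $B$ to send the plane to that of $\sigma_x,\sigma_y$, preserving orientation, and to send the orthogonal component to a positive multiple of $1$. A shift of $\mathbf k$ and a linear change of coordinates then give (S3).

An orientation-preserving linear change of coordinates leaves $\sigma_H$ invariant and keeps white noise white. The map also takes Landau levels to Landau levels, so the Středa term remains zero. Equations (5) and (7) therefore apply, with $\hat U\propto B^\dagger\hat VB$.

For the tilt $\eta k_x$, first apply $B=e^{-\vartheta\sigma_x/2}$ with $\tanh\vartheta=\eta$. This gives an upright cone with Fermi energy $\epsilon/\sqrt{1-\eta^2}$ and turns scalar disorder into $\hat V\propto1-\eta\sigma_x$. With $\mu=m\sqrt{1-\eta^2}/\epsilon$, Eq. (1) gives

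$$(U_0,U_x,U_y,U_z)\propto\left(1,\,-\eta\sqrt{1-\mu^2},\,0,\,\mu\right).$$

For $\mu\to0$ we have $N\simeq\mu\eta^2(3-\eta^2)/[2(1+\eta^2)]$ and $\Delta\simeq(1-\eta^4)/4$. This is Eq. (11).

## III. Diagrammatic calculation for an arbitrary covariance matrix

We identify a matrix $X_\mu\sigma_\mu$ with the four-vector $(X_0,X_x,X_y,X_z)$, with basis vectors $e_\mu$. Dot products are Euclidean, and a bar reverses the last three components. We write $\oint=\int_0^{2\pi}d\phi/2\pi$ and $\int_k=\int d^2k/(2\pi)^2$.

On the Fermi circle, let

$$\mathbf n=(\cos\phi,\sin\phi),\qquad p=(1,\mathbf n,0),\qquad|\phi\rangle=\tfrac1{\sqrt2}\left(e^{-i\phi/2},e^{i\phi/2}\right)^{\mathsf T},\qquad P=|\phi\rangle\langle\phi|=\tfrac12\,p\cdot\sigma.$$

A disorder line acts as $\langle\hat U(X\cdot\sigma)\hat U\rangle=(MX)\cdot\sigma$. Pauli algebra gives the symmetric matrix

$$M=\begin{pmatrix}T&2\mathbf b^{\mathsf T}&2c_0\\2\mathbf b&2A+t\mathbf 1&2\mathbf c\\2c_0&2\mathbf c^{\mathsf T}&2z+t\end{pmatrix},\qquad t=\langle\det\hat U\rangle=a-w.\tag{S4}$$

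### A. Self-energy

The real part of the Born self-energy shifts the parameters by relative amounts of order $T\ln(k_{\max}/k_F)$, where $k_{\max}$ is the ultraviolet cutoff. We take this to be small. The anti-Hermitian part of $\int_kG_0^R$ is $-i/4$, so

$$\Sigma^R=-\tfrac i4\,S\cdot\sigma,\qquad S=Me_0=(T,2\mathbf b,2c_0).$$

Extending $p=(1,\mathbf k,0)$ off shell, we have to the required order

$$G^{R/A}=\frac{(p\pm i\bar S/4)\cdot\sigma}{1-k^2\pm2i\gamma},\qquad\gamma(\phi)=\tfrac14\,S\cdot p.\tag{S5}$$

Define $Z=T+R$ and $\mathbf u=2\mathbf b/Z$. Then

$$Z(1-u^2)=2R,\qquad Z(1+u^2)=2T,\qquad S\cdot p=\tfrac Z2\,|\mathbf n+\mathbf u|^2.\tag{S6}$$

Since $R>0$, we have $u<1$, and $R/(S\cdot p)$ is a Poisson kernel. Hence

$$\oint\frac1{S\cdot p}=\frac1R,\qquad\oint\frac{\mathbf n}{S\cdot p}=-\frac{\mathbf u}R.\tag{S7}$$

We choose the axes so that $\mathbf u=(u,0)$.

### B. Dressed vertex and Drude tensor

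Let $\Lambda_j$ be the dressed current vertex. At leading order,

$$G^R(\Lambda_j\cdot\sigma)G^A=2\pi\delta(k-1)\,f_j(\phi)P,\qquad f_j=\frac{2\Lambda_j\cdot p}{S\cdot p},\tag{S8}$$

and likewise with $R\leftrightarrow A$. The ladder equation and the Drude tensor are

$$\Lambda_j=e_j+\tfrac12M\oint f_j\,p,\qquad\sigma^D_{ij}=\oint n_if_j.\tag{S9}$$

This is the anisotropic Boltzmann equation (cf. Ref. [12]) with the symmetric kernel $\langle|\langle\phi_1|\hat U|\phi_2\rangle|^2\rangle$. The kernel is positive almost everywhere, so $f_j$ is unique up to a constant. Adding a constant to $f_j$ adds a multiple of $S$ to $\Lambda_j$.

To solve (S9), define

$$\mathbf F=\frac{2(\mathbf n+\mathbf u)}{|\mathbf n+\mathbf u|^2},\qquad\mathcal F(\zeta)\equiv F_x+iF_y=\frac{2\zeta}{1+u\zeta},\qquad\zeta=e^{i\phi}.\tag{S10}$$

The function $\mathcal F=2\zeta-2u\zeta^2+\dots$ contains only positive harmonics. Therefore $\oint F_i=0$ and $\oint n_iF_j=\delta_{ij}$.

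Try $f_j=F_i\sigma^D_{ij}$, and let $\rho=(\sigma^D)^{-1}$. Equation (S9) gives $\Lambda_j=\lambda_i\sigma^D_{ij}$ with $\lambda_i=\rho_{ij}e_j+\frac12Me_i$. By (S6), consistency with (S8) requires $2\lambda_i\cdot p=Z(n_i+u_i)$, that is,

$$2b_i+(2\rho_{ij}+2A_{ij}+t\delta_{ij})\,n_j=Zu_i+Zn_i.$$

The constant terms agree by the definition of $\mathbf u$. The remaining terms give $\rho=\frac12(Z-t)\mathbf 1-A$, which is Eq. (4). Its determinant is $\Delta$. The vertices are

$$\lambda_x=\tfrac12(Zu,\,Z,\,0,\,2c_x),\qquad\lambda_y=\tfrac12(0,\,0,\,Z,\,2c_y).\tag{S11}$$

### C. Non-crossed diagram

Let $\Pi_{\mu\nu}=\frac12\int_k\mathrm{tr}\,\sigma_\mu G^R\sigma_\nu G^A$. The ladder is $\sigma_{ij}=2e_i^{\mathsf T}\Pi(1-M\Pi)^{-1}e_j$. Split $\Pi=\Pi_0+\Pi_1$, where $\Pi_0=\oint pp^{\mathsf T}/(S\cdot p)$ is of order $\tau$ and $\Pi_1$ is of order $\tau^0$.

Both $M$ and $\Pi_0$ are symmetric, so the first-order change in $\sigma_{ij}$ is $2\Lambda_i^{\mathsf T}\Pi_1\Lambda_j$. Only the antisymmetric part of $\Pi_1$ contributes to $\sigma_H$. It comes from the terms linear in $\bar S$ in the numerators of (S5).

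For any four Hermitian matrices,

$$\tfrac12\,\mathrm{Im\,tr}(X_1X_2X_3X_4)=\det[X_1,\bar X_2,X_3,\bar X_4],$$

where the four-vectors form the rows of the determinant. The antisymmetric part of the numerator of $\Lambda_x^{\mathsf T}\Pi\Lambda_y$ is therefore $\frac12\det[\Lambda_x,\Lambda_y,S,\bar p]$. The radial integral is $\int_k[(1-k^2)^2+4\gamma^2]^{-1}=\oint(2S\cdot p)^{-1}$. Thus

$$\sigma_H^{\rm nc}=\tfrac12\det\left[\Lambda_x,\Lambda_y,S,\oint\frac{\bar p}{S\cdot p}\right].\tag{S12}$$

The ambiguity $\Lambda_j\to\Lambda_j+\mathrm{const}\cdot S$ drops out, as particle conservation requires. Inserting (S7) and (S11), and using $\det\sigma^D=1/\Delta$,

$$\sigma_H^{\rm nc}=\frac1{8R\Delta}\det\begin{pmatrix}Zu&Z&0&2c_x\\0&0&Z&2c_y\\T&Zu&0&2c_0\\1&u&0&0\end{pmatrix}=-\frac{Z(4c_0-2uc_x)}{8\Delta}=-\frac{Zc_0-\mathbf b\cdot\mathbf c}{2\Delta}.\tag{S13}$$

To evaluate the determinant, subtract $Zu$ times the last row from the first, subtract $Z$ times the last row from the third, and use (S6).

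### D. Crossed diagrams

The reduction to angular integrals follows Ref. [4]. Write $G_0^{R/A}=g_{\mathbf k}\,d^{R/A}_{\mathbf k}$, with

$$g_{\mathbf k}=\tfrac12(1+\boldsymbol\sigma\cdot\mathbf k),\qquad d^{R/A}_{\mathbf k}=\frac2{1-k^2\pm i0}=\mathcal P_{\mathbf k}\mp i\pi\delta(k-1).$$

Let $\hat U'$ be an independent copy of $\hat U$, and define

$$\mathcal T(1,2,3,4)=\langle\mathrm{tr}\,g_1\hat Ug_2\hat U'g_3\hat Ug_4\hat U'\rangle.$$

This function is invariant under cyclic shifts of its arguments and is conjugated by reversing them.

By (S8), the crossed diagrams contribute $\oint_1\oint_2f_i(1)f_j(2)K(1,2)$ to $\sigma_{ij}$, where

$$K^X=\int_{k_3}\mathcal T(1,3,2,4)\,d_3^Rd_4^A,\qquad\mathbf k_4=\mathbf k_1+\mathbf k_2-\mathbf k_3,$$

$$K^\Psi=2\,\mathrm{Re}\int_{k_3}\mathcal T(1,3,4,2)\,d_3^Rd_4^R,\qquad\mathbf k_4=\mathbf k_2+\mathbf k_3-\mathbf k_1.$$

By (S2), the parts antisymmetric in $1\leftrightarrow2$ involve $\mathrm{Im}(d_3d_4)$, which puts one of $\mathbf k_3,\mathbf k_4$ on shell. Call that momentum $3$, and use $\int_k\pi\delta(k-1)=\frac12\oint$. The symmetries of $\mathcal T$ give

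$$K_a^X(1,2)=\oint_3Y(1,2;3),\qquad K_a^\Psi(1,2)=\oint_3\left[Y(2,3;1)+Y(3,1;2)\right],\tag{S14}$$

where

$$Y(1,2;3)=\mathcal P_{\mathbf q}\,\mathrm{Im}\,\mathcal T(1,3,2,\mathbf q),\qquad\mathbf q=\mathbf n_1+\mathbf n_2-\mathbf n_3.$$

#### 1. The spinor trace

In this subsection the indices $i,j,k,l$ label angles. Write $U_{ij}=\langle\phi_i|\hat U|\phi_j\rangle$ and $s_{ij}=\sin\frac{\phi_i-\phi_j}2$. Since $g_{\mathbf q}=P_1+P_2-P_3$,

$$\mathcal T(1,3,2,\mathbf q)=\langle U_{13}U_{21}\rangle\langle U_{32}U_{11}\rangle+\langle U_{13}U_{22}\rangle\langle U_{32}U_{21}\rangle-|\langle U_{13}U_{23}\rangle|^2.\tag{S15}$$

Two identities determine its imaginary part. First, multiplicativity of $2\times2$ determinants gives

$$U_{ij}U_{kl}-U_{il}U_{kj}=s_{ik}s_{jl}\det\hat U.\tag{S16}$$

Second, the matrix elements of $1,\sigma_x,\sigma_y$ between the states $|\phi\rangle$ are real, while $\langle\phi_i|\sigma_z|\phi_k\rangle=is_{ik}$. From $\langle\hat UP_j\hat U\rangle=\frac12(Mp_j)\cdot\sigma$ we obtain

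$$\mathrm{Im}\langle U_{ij}U_{jk}\rangle=s_{ik}\chi_j,\qquad\chi_j=c_0+\mathbf c\cdot\mathbf n_j.\tag{S17}$$

By (S16), $\langle U_{11}U_{32}\rangle=\langle U_{21}U_{13}\rangle^*+t\,s_{13}s_{12}$. By (S17), the first term of (S15) then has imaginary part $t\,s_{12}s_{13}s_{23}\chi_1$.

Similarly, $\langle U_{22}U_{13}\rangle=\langle U_{32}U_{21}\rangle^*+t\,s_{21}s_{23}$, so the second term has imaginary part $t\,s_{12}s_{13}s_{23}\chi_2$. The third term is real.

The denominator factorizes as

$$1-q^2=-2(\mathbf n_1-\mathbf n_3)\cdot(\mathbf n_2-\mathbf n_3)=-8s_{13}s_{23}\cos\tfrac{\phi_1-\phi_2}2.$$

Hence

$$Y(1,2;3)=-\frac t4\,(\chi_1+\chi_2)\tan\frac{\phi_1-\phi_2}2.\tag{S18}$$

This does not depend on $\phi_3$, for any covariance matrix.

#### 2. The $\Psi$ diagrams

By (S14) and (S18), $K_a^\Psi(1,2)=\psi(\phi_2)-\psi(\phi_1)$, where $\psi(\phi_1)=\mathrm{PV}\oint_3Y(1,3;\cdot)$. Our solution has $\oint f_j=0$, so the $\Psi$ diagrams contribute nothing.

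The same formulas give $\oint_2(K_a^X+K_a^\Psi)=0$. The sum of the crossed diagrams is therefore independent of the additive constant in $f_j$, as it must be.

#### 3. The $X$ diagram

The pole of (S18) at backscattering is a principal value. To see this, restore the broadening and take $\mathbf Q=\mathbf k_1+\mathbf k_2$ small. The radial integral of $d_3^Rd_4^A$ is proportional to $[\gamma(\phi_3)+\gamma(\phi_3+\pi)+i\mathbf Q\cdot\mathbf n_3]^{-1}$, whose imaginary part is odd in $\mathbf Q$. The external vertices weight the radial offsets by even Lorentzians. A symmetric neighborhood of the pole thus contributes nothing at leading order.

We have $f_x(1)f_y(2)-f_y(1)f_x(2)=\Delta^{-1}\,\mathrm{Im}[\mathcal F^*(\zeta_1)\mathcal F(\zeta_2)]$. The terms with $\chi_1$ and $\chi_2$ contribute equally, so

$$\sigma_H^X=-\frac t{4\Delta}\oint_1\chi_1\,\mathrm{Im}\left[\mathcal F^*(\zeta_1)\ \mathrm{PV}\!\oint_2\tan\frac{\phi_1-\phi_2}2\,\mathcal F(\zeta_2)\right].$$

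The circular Hilbert transform gives $\mathrm{PV}\oint_2\tan\frac{\phi_1-\phi_2}2\,\zeta_2^{\,l}=i(-\zeta_1)^l$ for $l\ge1$. The inner integral is therefore $i\mathcal F(-\zeta_1)$. Since

$$\mathcal F^*(\zeta)\mathcal F(-\zeta)=-\frac4{1-u^2-2iu\sin\phi},$$

we obtain

$$\sigma_H^X=\frac t\Delta\oint\frac{(c_0+\mathbf c\cdot\mathbf n)(1-u^2)}{(1-u^2)^2+4u^2\sin^2\phi}=\frac{t\,c_0}{\Delta(1+u^2)}=\frac{Z\,t\,c_0}{2T\Delta}.\tag{S19}$$

The term $\mathbf c\cdot\mathbf n$ drops out because it is odd under $\phi\to\phi+\pi$.

Equations (S13) and (S19) are Eq. (6). Adding them and using $T-t=2w$ gives Eq. (5).

For scalar disorder, $(a,z,c_0)\propto(\epsilon^2,m^2,\epsilon m)$, and the two parts become

$$\sigma_H^{\rm nc}=-\frac{4\epsilon m(\epsilon^2+m^2)}{(\epsilon^2+3m^2)^2},\qquad\sigma_H^X=\frac{4\epsilon m(\epsilon^2-m^2)}{(\epsilon^2+3m^2)^2}.$$

These agree separately with Refs. [2,3]. No normalization was fitted to obtain this agreement.

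## IV. Proof of the half-quantum bound

Put $r=R/2$ and $y=aw-b^2$. Positivity of the covariance matrix gives

$$c_0^2\le az,\qquad b^2\le a\,\mathrm{tr}A=a(w-z),\qquad\mathbf b\cdot A\mathbf b\le(w-z)b^2,\qquad\det A\ge0.$$

Since $r^2=y+(a-w)^2/4$, it follows that

$$az\le y\le r^2.\tag{S20}$$

For nonzero disorder, $r=0$ therefore requires $a=w$, $z=0$ and $b^2=a\,\mathrm{tr}A$. This is the case excluded in the main text.

Split the numerator of Eq. (5) as $N=N_1+N_2$, with

$$N_1=\frac{2r}T\,w\,c_0,\qquad N_2=\left\langle U_z\left(wU_0-\tfrac12b_iU_i\right)\right\rangle.$$

From $T\ge2\sqrt{aw}$ and $|c_0|\le\sqrt{az}$,

$$2|N_1|\le2r\sqrt{wz}\le r^2+wz.\tag{S21}$$

If $aw=0$, then $N_1=0$ and (S21) still holds. For $N_2$, the Cauchy–Schwarz inequality and (S20) give

$$\begin{aligned}4N_2^2&\le z\left[4w^2a-4wb^2+\mathbf b\cdot A\mathbf b\right]\\&\le z\left[4w^2a-(3w+z)b^2\right]\\&=az\,w(w-z)+z(3w+z)\,y\\&\le y\,(w+z)^2\le r^2(w+z)^2.\end{aligned}\tag{S22}$$

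Combining the two estimates,

$$2|N|\le r^2+wz+r(w+z)=(r+w)(r+z)\le\Delta.$$

This is Eq. (7).

Equality requires equality throughout (S21). Since $r>0$, this forces $a=w>0$, $c_0^2=az$ and $r^2=wz$. Then $y=r^2=az$, so $b^2=a\,\mathrm{tr}A$. The conditions $c_0^2=az$ and $b^2=a\,\mathrm{tr}A$ say that $U_x,U_y,U_z$ are fixed multiples of $U_0$. The condition $a=w$ then gives $\hat U=U_0(1+\hat{\boldsymbol\ell}\cdot\boldsymbol\sigma)$ with a unit vector $\hat{\boldsymbol\ell}$.

Conversely, take such disorder and normalize $a=1$. Then $r=|\hat\ell_z|$ and

$$N=\tfrac12\hat\ell_z(1+|\hat\ell_z|)^2,\qquad\Delta=|\hat\ell_z|(1+|\hat\ell_z|)^2,$$

so $\sigma_H=-\frac12\,\mathrm{sgn}\,\hat\ell_z$. The transformation (S3) preserves matrix rank, so the original disorder is $\hat V\propto1+\hat{\mathbf s}\cdot\boldsymbol\sigma$, with $\hat\ell_z=(m+\epsilon\hat s_z)/(\epsilon+m\hat s_z)$. This proves Eq. (8) and the equality statement. ∎

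## V. Sign of the Hall conductivity

Let $\kappa=1+R/T\ge1$, $b_i^0=\langle V_0V_i\rangle$ and $c_i^0=\langle V_zV_i\rangle$. Substituting Eq. (1) into $N$ gives

$$N=\frac{\sinh2\theta}2\left[\kappa w\langle V_0^2+V_z^2\rangle-\frac{|\mathbf b^0|^2+|\mathbf c^0|^2}2\right]+\cosh2\theta\left[\kappa w\langle V_0V_z\rangle-\frac{\mathbf b^0\cdot\mathbf c^0}2\right].\tag{S23}$$

The first bracket is non-negative, because $|\mathbf b^0|^2+|\mathbf c^0|^2\le\langle V_0^2+V_z^2\rangle\,\mathrm{tr}A$ and $\kappa w\ge\mathrm{tr}A$.

Take $m>0$ and $\langle V_0V_z\rangle=0$. If $\mathbf b^0\cdot\mathbf c^0\le0$, then $N\ge0$ at every $\epsilon>m$, and the sign is never reversed. If $\mathbf b^0\cdot\mathbf c^0>0$, then $N\to-\frac12\mathbf b^0\cdot\mathbf c^0<0$ as $\theta\to0$, and the sign is reversed at large $\epsilon/m$. This proves the criterion (9).

The two-field example has $a=z=1$, $A=\mathrm{diag}(2,0)$, $b_x=c_x=1$ and $c_0=0$ at $\theta=0$. Hence $N=-\frac12$ and $\Delta=6+4\sqrt3$, which gives the value quoted in the main text.

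For the doped surface, put $\nu=\langle V_{\rm n}^2\rangle/\langle V_{\rm m}^2\rangle$ and

$$x_0=\epsilon S_0+m\cos\alpha,\qquad x_z=mS_0+\epsilon\cos\alpha,\qquad x_\parallel=k_F\sin\alpha.$$

Up to a common factor, the covariances are

$$a=\nu\epsilon^2+x_0^2,\quad z=\nu m^2+x_z^2,\quad c_0=\nu\epsilon m+x_0x_z,\quad A_{xx}=x_\parallel^2,\quad b_x=x_0x_\parallel,\quad c_x=x_zx_\parallel,$$

and the others vanish. Therefore

$$N=\kappa w\,\nu\epsilon m+x_0x_z\left(\kappa w-\tfrac12x_\parallel^2\right).\tag{S24}$$

The last parenthesis lies between $\kappa w/2$ and $\kappa w$. For $m>0$, sign reversal thus requires $-x_0x_z>\nu\epsilon m$ and is guaranteed by $-x_0x_z>2\nu\epsilon m$. At $\nu=0$ both conditions reduce to $x_0x_z<0$, which is Eq. (10).
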